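\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{BARYON NUMBER DISTILLATION AT THE QCD SCALE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much baryon number is separated by domain walls at the QCD epoch. In QCD and QED with an arbitrary axion field the net amount is exactly zero. This applies to the B-shell scenario and to its successor, the axion quark nugget model. A lepton asymmetry removes the obstruction. For slow walls between coexisting phases we derive the yield in closed form and prove a two-sided bound on the effect of leakage, valid for any smooth wall shape. No geometric parameters or unknown reflection coefficients remain at leading order. For a transition at $50$ MeV, which requires physics beyond the standard model, a lepton asymmetry of order $10^{-4}$ gives the observed baryon to entropy ratio. The antimatter shells then make up about $9\%$ of the dark matter.
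\end{abstract}

\section{Introduction}

Visible matter has a baryon to entropy ratio $Y_B=n_B/s\simeq 8.7\times10^{-11}$. This need not be the net baryon number of the Universe, since an equal amount of antimatter could be hidden in compact objects. In that case the conditions of Sakharov \cite{Sakharov} take the following form:
\begin{itemize}
\item Some reservoir exchanges baryon number with the plasma.
\item The exchange is asymmetric under C, and also under CP.
\item The reservoir later falls out of equilibrium.
\end{itemize}

Brandenberger, Halperin and Zhitnitsky (BHZ) \cite{BHZ} proposed that the reservoirs are closed QCD domain walls, or ``B-shells'', with the sign of their charge selected by the angle $\theta$. They estimated
\begin{equation}\label{old}
Y_B\sim\frac{\alpha_1\alpha_2^2\,\Lambda_{QCD}^2}{g_*\,\xi\,T_d^3}\,,
\end{equation}
where $\xi$ is the wall separation at the temperature $T_d$ at which the network breaks up, and $\alpha_1$ measures the charge per unit area. The geometric factor $\alpha_2$ was left undetermined, as was a similar factor $\alpha_3$ in the shell abundance. The scenario required $\xi<10^6\,T_c^{-1}$, with $T_c$ the transition temperature.

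The idea has since developed into the axion quark nugget model \cite{Z,LZ,GLZ} (see \cite{VW} for a current review). There a coherent axion field is argued to produce an excess of order unity of antinuggets over nuggets. Walls can also trap an asymmetry which already exists, as in Witten's separation of phases \cite{Witten,KS} and in the recent baryoid model \cite{BC}.

The work closest to ours is that of Shaposhnikov and Smirnov \cite{SS}. A lepton asymmetry induces hadronic chemical potentials \cite{lep}, and they observed that it should therefore separate matter from antimatter at a first order QCD transition. They described the flux through the wall by two unknown coefficients, a source $\kappa$ and a feedback $\kappa_1$, and applied the temporary separation to sterile neutrino production. An older analogue is the distillation of strangeness in heavy ion collisions \cite{GKS}.

In this paper we first show that $\theta$ cannot play the role assigned to it in \cite{BHZ,LZ,GLZ}. The symmetries involved are standard, but to our knowledge this consequence has not been drawn. We then adopt the lepton seed of \cite{SS} and compute both of its coefficients for slow walls. The main result, Eqs.~(\ref{Y0}) and (\ref{main}), replaces (\ref{old}). It is derived under assumptions listed in Section 4, and we do not construct a microscopic model which satisfies them. Their range of validity and the later survival of the shells are estimated in Section 5.

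\section{QCD Domain Walls and Charge Conjugation}

Consider QCD and QED with a diagonal quark mass matrix. The angle $\theta({\bf x},t)$ may be an arbitrary background or a dynamical axion. Charge conjugation acts as
\begin{equation}
q\to C\bar q^{\,T},\qquad A_\mu\to-A_\mu^T,\qquad \theta\to\theta\,,
\end{equation}
and similarly on the photon and the charged leptons. Since $F_{\mu\nu}\to-F_{\mu\nu}^T$, the density ${\rm Tr}\,F\tilde F$ is invariant. So are its electromagnetic counterpart and the flavor diagonal bilinears $\bar qq$, $\bar qi\gamma_5q$ and $\bar q\gamma^\mu\gamma_5q$. Thus $\theta$ violates P and CP, but C commutes with the Hamiltonian at every instant.

The chiral field $U_{ij}\propto\bar q_L^iq_R^j$ transforms as $U\to U^T$. The vacua of \cite{BHZ} and the walls between them have diagonal $U$. Each is therefore mapped to itself, as is any axion wall.

Let the initial density matrix $\rho$ commute with C, as it does for a plasma with vanishing chemical potentials and any state of the axion. Then $\rho(t)$ commutes with C at all times, however far from equilibrium. Let $\Pi_b$ count the objects of baryon number $b$ with prescribed C-even properties, such as mass, size and interior vacuum. Since ${\rm C}\,\Pi_b\,{\rm C}^{-1}=\Pi_{-b}$,
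\begin{equation}\label{nogo}
{\rm Tr}\,\rho(t)\Pi_b={\rm Tr}\,\rho(t)\Pi_{-b}\,,\qquad
\langle n_B({\bf x},t)\rangle=0\,.
\end{equation}
Shells and antishells have identical distributions. This holds nonperturbatively and includes the back-reaction of the fermions on the walls. Individual shells may acquire a charge by breaking C spontaneously. However, $\theta$ cannot correlate the signs chosen in causally disconnected regions.

In \cite{BHZ} it is argued that the walls of two metastable vacua have opposite charges, because at $\theta=0$ these vacua are exchanged by CP. They are also exchanged by P, which preserves baryon number. The charges are thus both opposite and equal, and vanish.

Weak interactions violate C, but for constant $\theta$ we can use CPT instead. This maps $\langle U({\bf x})\rangle$ to $\langle U(-{\bf x})\rangle$ and $\langle n_B({\bf x})\rangle$ to $-\langle n_B(-{\bf x})\rangle$. Every shell therefore has an antishell of the same mass, \emph{filled with the same vacuum}. The splitting $\Delta M\sim\theta M$ of \cite{BHZ} favors one vacuum over another, but neither sign of the charge. Moreover, a planar wall normal to the $z$ axis is invariant under CPT followed by a rotation by $\pi$ about the $x$ axis. In equilibrium at zero chemical potentials this gives $\langle n_B(z)\rangle=-\langle n_B(z)\rangle$. Hence
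\begin{equation}
\alpha_1=0
\end{equation}
in the full standard model.

Two possibilities are left open. One is C violation, weak or otherwise, acting in a time dependent background. The other, which we pursue, is a C-odd initial state.

\section{Charge Induced by the Domain Wall}

It is instructive to see (\ref{nogo}) in the fermion models of \cite{BHZ,GLZ}. At zero chemical potential their one-particle Hamiltonian is
\begin{equation}
{\cal H}=-i\gamma^0\gamma^j\partial_j+\gamma^0\left[m_1({\bf x})+i\gamma_5m_2({\bf x})\right],
\end{equation}
with $m_1$ and $m_2$ real. The scalar and pseudoscalar mean fields of the four-fermion term of \cite{BHZ} only shift these two functions. In a Majorana basis $\gamma^\mu$ and $\gamma_5$ are imaginary, so ${\cal H}^*=-{\cal H}$. Each mode $\varphi_E$ has a partner $\varphi_E^*$ of energy $-E$ with the same density, and
\begin{equation}
n_B({\bf x})=-\frac12\sum_E\tanh\frac{E}{2T}\;|\varphi_E({\bf x})|^2=0\,.
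\end{equation}
The fractional charge of a kink \cite{GW} does not carry over because the pseudoscalar mass is C-odd in $1+1$ dimensions but C-even in $3+1$. Likewise, the Lagrangian in Eq.~(13) of \cite{GLZ} is mapped to itself by C together with $\mu\to-\mu$ at \emph{fixed} $\theta$. It cannot distinguish nuggets from antinuggets.

Now let the plasma carry lepton asymmetries $\ell_\alpha=n_{L_\alpha}/s$, where $\alpha=e,\mu,\tau$. In weak equilibrium a quark or hadron has chemical potential $B\mu_B+Q\mu_Q$, a neutrino has $\mu_\alpha$, and a charged lepton has $\mu_\alpha-\mu_Q$. We work to linear order in these potentials. Let $\chi_{BB}$, $\chi_{BQ}$ and $\chi_{QQ}$ be the susceptibilities of the strongly interacting sector. Let $\chi_\alpha$ be those of the charged leptons, taken equal in the two phases, and $\chi_\nu=T^2/6$ that of a neutrino. The baryon density and the condition of electric neutrality are
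\begin{equation}
n_B=\chi_{BB}\mu_B+\chi_{BQ}\mu_Q\,,\qquad
\chi_{BQ}\mu_B+\chi_{QQ}\mu_Q=\sum_\alpha\chi_\alpha(\mu_\alpha-\mu_Q)\,.
\end{equation}
Define $\Phi=\sum_\alpha\chi_\alpha\mu_\alpha$ and
\begin{equation}\label{defs}
X=\chi_{QQ}-\frac{\chi_{BQ}^2}{\chi_{BB}}+\sum_\alpha\chi_\alpha\,,\qquad
c=\frac{\chi_{BQ}}{\chi_{BB}X}\,,\qquad
\frac1\chi=\frac1{\chi_{BB}}+c^2X\,.
\end{equation}
Solving for the potentials gives
\begin{equation}\label{mus}
\mu_Q=\frac{\Phi}{X}-c\,n_B\,,\qquad \mu_B=\frac{n_B}{\chi}-c\,\Phi\,.
\end{equation}

We label the false vacuum by $f$ and the ordinary hadronic phase by $h$. In equilibrium $\mu_B$ and $\mu_\alpha$ are continuous across the wall, since they govern electrically neutral exchanges. The potential $\mu_Q$ includes the electrostatic potential, and jumps across the Debye layer so that each side stays neutral. Equating the two values of $\mu_B$, we find for the baryon densities next to the wall
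\begin{equation}\label{junction}
\frac{n_h}{s_h}=y+\frac1K\,\frac{n_f}{s_f}\,,\qquad
y=\frac{\chi_h}{s_h}\,(c_h-c_f)\,\Phi\,,\qquad
K=\frac{\chi_f/s_f}{\chi_h/s_h}\,.
\end{equation}
The wall thus acts as a junction with a contact potential $(c_h-c_f)\Phi$ for baryon number.

The effect is simplest when the false vacuum contains three light quark flavors. Their electric charges sum to zero, so $c_f=0$, and $n_f=0$ implies $\mu_B=0$. Outside, neutrons then balance antineutrons, but for $\Phi>0$ protons outnumber antiprotons. As the wall advances, it leaves this excess behind and the false vacuum accumulates antibaryon number.

\section{B-Shell Formation and Baryogenesis}

The Universe starts in the false vacuum with $n_B=0$. We make three assumptions about its conversion to the hadronic phase.
\begin{itemize}
\item[(a)] The phases coexist at a fixed temperature $T_c$, as in \cite{Witten}. Entropy is conserved and moves with the fluid, so that each phase is incompressible.
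\item[(b)] The walls are slow enough for (\ref{junction}) to hold on them. The neutrino potentials are uniform in space, and each $\ell_\alpha$ is conserved.
\item[(c)] Baryon number diffuses with a constant coefficient $D$ in the false vacuum. In the hadronic phase it is carried away from the wall by the flow.
\end{itemize}

We first determine $y$. Set $w_\alpha=\chi_\alpha/(\chi_\alpha+\chi_\nu)$ and $W=\sum_\alpha w_\alpha\chi_\alpha$. From $n_{L_\alpha}=(\chi_\nu+\chi_\alpha)\mu_\alpha-\chi_\alpha\mu_Q$ and (\ref{mus}), we have in each phase
\begin{equation}
\sum_\alpha w_\alpha n_{L_\alpha}=\Big(1-\frac WX\Big)\Phi+Wc\,n_B\,.
\end{equation}
Averaged over space, the last term is of relative order $Y_B/\ell_\alpha$, and we drop it. If $x$ is the fraction of the entropy which is still in the false vacuum, lepton number conservation gives
\begin{equation}
\Phi(x)=\frac{\ell}{x\,a_f+(1-x)\,a_h}\,,\qquad
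\ell=\sum_\alpha w_\alpha\ell_\alpha\,,\qquad
a=\frac{1-W/X}{s}\,.
\end{equation}
Note that $a>0$, since $W<\sum_\alpha\chi_\alpha\le X$. Without the leakage term $n_f/Ks_f$ in (\ref{junction}), the baryon to entropy ratio of the hadronic phase would end up as
\begin{equation}\label{Y0}
Y_0=\int_0^1y\,dx=\frac{\chi_h}{s_h}\,(c_h-c_f)\,\frac{\ln(a_h/a_f)}{a_h-a_f}\;\ell\,.
\end{equation}

Leakage cannot simply be ignored, even for large $K$. The trapped charge piles up against the wall, and its density grows by many orders of magnitude. We now bound the loss. We take $y\ge0$; the other case follows by reversing all charges.

Let $F(t)$ be a bounded region of false vacuum with a smooth wall, for $t_0\le t\le t_1$. Denote by $v\ge0$ the local speed of the wall relative to the fluid in $F$, by $\partial_n$ the outward normal derivative, and by $d_t$ the convective derivative. Let $u=-n_f$ be the antibaryon density, with $u\ge0$ at $t_0$, and let $N=\int_Fu$. The wall converts an entropy $s_fv$ per unit area and time. By (\ref{junction}), baryon number conservation reads
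\begin{equation}\label{pde}
d_tu=D\nabla^2u\ \ \mbox{in }F\,,\qquad
D\,\partial_nu-vu=v\Big(s_fy-\frac uK\Big)\ \ \mbox{on the wall}.
\end{equation}
Since the flow is incompressible, any function $\phi$ obeys
\begin{equation}\label{transport}
\frac{d}{dt}\int_F\phi=\int_Fd_t\phi-\oint v\phi\,.
\end{equation}

Apply (\ref{transport}) to a convex function $\phi(u)$ and integrate by parts:
\begin{equation}
\frac d{dt}\int_F\phi(u)=-D\int_F\phi''|\nabla u|^2+\oint\left(\phi'D\,\partial_nu-v\phi\right).
\end{equation}
Let $\phi$ tend to $\max(-u,0)$. The wall integrand becomes $-v(s_fy-u/K)\le0$ where $u<0$, and vanishes where $u>0$. The integral of the negative part of $u$ therefore stays zero, so $u\ge0$ at all times. Taking $\phi=u$ then gives
\begin{equation}\label{upper}
N(t_1)=N_0-\frac1K\int dt\oint vu\ \le\ N_0\,,\qquad
N_0\equiv N(t_0)+s_f\int dt\oint vy\,.
\end{equation}

For a lower bound, choose any smooth function $\psi({\bf x},t)$ with $\partial_n\psi\ge v$ on the wall. With extrema taken over $F(t)$, define
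\begin{align}
M(t)&=\max d_t\psi+D\max\nabla^2\psi\,,\\
G&=\frac1D\Big[\max\psi(t_0)-\min\psi(t_1)+\int_{t_0}^{t_1}M\,dt\Big]\,.\label{G}
\end{align}
The number $G$ involves only $D$ and the motion of the wall and fluid. Introduce the weight $\omega=e^{-g}$, where
\begin{equation}
g({\bf x},t)=\frac1{KD}\Big[\psi({\bf x},t)-\min\psi(t_1)+\int_t^{t_1}M\,dt'\Big]\,.
\end{equation}
By construction $d_tg+D\nabla^2g\le0$. Hence
\begin{align}
d_t\omega+D\nabla^2\omega&=\omega\left(D|\nabla g|^2-d_tg-D\nabla^2g\right)\ge0&&\mbox{in }F\,,\\
D\,\partial_n\omega+\frac{v\omega}K&=\frac\omega K\,(v-\partial_n\psi)\le0&&\mbox{on the wall}.
\end{align}
Using (\ref{pde}), (\ref{transport}), Green's identity and $u\ge0$, we obtain
\begin{align}
\frac d{dt}\int_F\omega u
&=\int_Fu\left(d_t\omega+D\nabla^2\omega\right)
-\oint u\Big(D\,\partial_n\omega+\frac{v\omega}K\Big)+s_f\oint\omega vy\nonumber\\
&\ge s_f\oint\omega vy\,.\label{mono}
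\end{align}

It remains to bound $\omega$. At $t_1$ we have $g\ge0$, so $\omega\le1$. Next, $\int_F\nabla^2\psi=\oint\partial_n\psi\ge0$, which implies $M\ge\max d_t\psi$. A fluid element which is in $F$ at time $t$ has been there since $t_0$. Following it backwards gives $\psi({\bf x},t)\le\max\psi(t_0)+\int_{t_0}^tM\,dt'$, and so $\omega\ge e^{-G/K}$ everywhere. Integrating (\ref{mono}) in time and combining with (\ref{upper}), we conclude that
\begin{equation}\label{bound}
e^{-G/K}N_0\ \le\ N(t_1)\ \le\ N_0\,.
\end{equation}

For a sphere shrinking from radius $R_0$ to $R_1$, with the interior fluid at rest, take $\psi=v(r^2-R^2)/2R$. Then $\nabla^2\psi=3v/R$ and $-vR/2\le\psi\le0$. If the wall does not decelerate, $\max\partial_t\psi=v^2$, and
\begin{equation}\label{sphere}
G=3\ln\frac{R_0}{R_1}+\frac1D\Big[\int_{R_1}^{R_0}v\,dR+\frac{v(t_1)R_1}2\Big]
\ \le\ 3\ln\frac{R_0}{R_1}+\frac{v(t_1)R_0}{D}\,.
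\end{equation}
For $y=0$ and $D\to\infty$ the lower bound in (\ref{bound}) is attained. It then reduces to the classical distillation law $N\propto R^{3/K}$ of Rayleigh and Scheil \cite{Scheil}.

For a uniformly mixed sphere, (\ref{pde}) becomes $\dot n_f=-3(\dot R/R)(n_f-s_fy-n_f/K)$. This has the form of Eq.~(2.17) of \cite{SS}. In the notation used there, the source $\Delta{\cal P}_0\simeq\kappa\mu_Q/T$ and the feedback are
\begin{equation}
n_q\,\Delta{\cal P}_0=-s_fy\,,\qquad \kappa_1=-1/K\,.
\end{equation}
The feedback is negative, so slow walls do not amplify the trapped charge.

Finally, we apply (\ref{bound}) to each region and to each smooth stage of the transition. The exponents of successive stages add, and we let $G$ denote the largest total. The plasma carries the baryon number opposite to that of the shells. Neglecting the small entropy fraction left in them, we arrive at
\begin{equation}\label{main}
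e^{-G/K}\,Y_0\ \le\ Y_B\ \le\ Y_0\,.
\end{equation}
For $K\gg G$ the yield is given by (\ref{Y0}), whatever the sizes, shapes and speeds of the walls.

As an example, take $T_c=50$ MeV. Let the false vacuum contain free gluons and three massless quark flavors, and let the hadronic phase be an ideal gas of pions and nucleons. Both also contain photons and leptons. A species of mass $m$ with $d$ states contributes, together with its antiparticle, a susceptibility
\begin{equation}
\frac{d\,m^2}{\pi^2}\sum_{j\ge1}(\mp1)^{j+1}\,{\rm K}_2(jm/T)\,,
\end{equation}
where ${\rm K}_2$ is the Bessel function and the upper sign is for fermions. In units $T_c=1$ we find $\chi_e=1/3$, $\chi_\mu=0.182$, $\chi_\pi=0.066$ and $W=0.317$, and
\begin{center}
\begin{tabular}{c|ccccc}
phase & $s$ & $\chi$ & $X$ & $c$ & $a$\\ \hline
$h$ & $6.26$ & $3.2\times10^{-7}$ & $0.581$ & $0.86$ & $0.0725$\\
$f$ & $26.5$ & $1/3$ & $1.182$ & $0$ & $0.0276$
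\end{tabular}
\end{center}
This gives
\begin{equation}\label{numbers}
K\simeq2.5\times10^5\,,\qquad
Y_0\simeq9\times10^{-7}\,\ell\,,\qquad
\ell\simeq0.67\,\ell_e+0.52\,\ell_\mu\,.
\end{equation}
The observed asymmetry corresponds to $\ell\sim10^{-4}$, far below the nucleosynthesis limits. The sign is also fixed: matter dominates if $\ell>0$.

\section{Discussion}

We now examine the consistency of this example. The rates in this section are order of magnitude estimates.

A region of initial radius $R_0$ produces a shell with $N\simeq10^{-8}(R_0T_c)^3$. Consider $R_0=2\times10^{11}\,T_c^{-1}$, about a millimeter, for which $N\sim10^{26}$. The transition lasts about $10^{19}\,T_c^{-1}$. All walls respond to the same supercooling, so for a broad distribution of sizes a typical region shrinks at a roughly constant speed $v\sim2\times10^{-8}$. The linear theory applies until $|\mu_B|\sim T_c$, by which time the volume has dropped by about $10^8$. With $D\sim T_c^{-1}$, Eq.~(\ref{sphere}) gives $G\sim4\times10^3$. Leakage is then at most about $2\%$. The bound becomes weak only for $R_0\gtrsim10^{12}\,T_c^{-1}$.

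Assumption (a) requires that neutrinos conduct little heat between the phases. The fractional temperature difference is of order $v+\sigma/(R_0T_c^4)$, where $\sigma$ is the wall tension. It must be below the ratio of the expansion rate $H$ to the neutrino collision rate, about $10^{-5}$, and this holds for $\sigma\ll10^6\,T_c^3$. Assumption (c) requires $vR_0\gg D_h$. It is satisfied for the nucleon diffusion coefficient $D_h\sim10\,T_c^{-1}$ set by scattering on pions.

Assumption (b) is the most restrictive. The neutrino mean free path is of order a meter, so the $\mu_\alpha$ are uniform. But weak reactions must keep pace in the diffusion layer at the wall, which needs $v\lesssim\sqrt{D\Gamma_w}$. The slowest ones change strangeness and have $\Gamma_w\sim0.3\,G_F^2T_c^5$. The condition is thus $R_0\lesssim2\times10^{11}\,T_c^{-1}$, and at this value we expect corrections of order unity to $y$. For larger regions $y$ acquires a dependence on $v$ which we have not computed.

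Below $T_c$ the shells are supported by the pressure of their antiquarks. Unlike those of \cite{BHZ}, they hold their charge in the volume. Pressure balance at $T_c$ fixes the false vacuum energy to be $\delta\rho\simeq5.1\,T_c^4\simeq(75\ {\rm MeV})^4$. At $T=0$ the quark pressure is $\mu_B^4/108\pi^2$. Neglecting the surface energy, the energy per antibaryon is therefore
\begin{equation}
\epsilon=(108\pi^2\delta\rho)^{1/4}\simeq430\ {\rm MeV}\,.
\end{equation}
This is below the nucleon mass $m_N$, so a cold shell cannot emit antinucleons. The surface energy prevents fission, which would be favored by the law $E\propto N^{9/8}$ of \cite{BHZ}. There is one hidden antibaryon for each visible baryon, and hence
\begin{equation}\label{omega}
\frac{\Omega_{\rm shell}}{\Omega_b}=\frac{\epsilon}{m_N}\simeq0.46\,.
\end{equation}
This is about $9\%$ of the dark matter, with no free factor $\alpha_3$. More generally, shells of one sign with $\epsilon<m_N$ have $\Omega_{\rm shell}<\Omega_b$ and cannot be all of the dark matter.

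Two later processes reduce $Y_B$ and the charge of the shells by equal amounts, leaving (\ref{omega}) unchanged. The first is evaporation \cite{AF}, which is limited here by diffusion. Along the coexistence curve the density of antinucleons at the surface peaks at $n_{\rm vap}\sim10^{-6}\,T_c^3$ and then falls exponentially. A shell of radius $R\simeq0.5\,N^{1/3}T_c^{-1}$ loses a fraction
\begin{equation}
\frac{\Delta N}{N}\sim\frac{4\pi RD_hn_{\rm vap}}{HN}\sim\Big(\frac{10^{23}}{N}\Big)^{2/3}.
\end{equation}

The second is the annihilation of ambient nucleons on the shells. Scattering in the plasma suppresses it above $T_a\sim10$ MeV. Below $T_a$, suppose that every nucleon which hits a shell is absorbed. Then $\dot N=-\pi R^2\bar v\,n_{\rm sh}N$, where $\bar v$ is the thermal speed and $n_{\rm sh}$ the number density of shells. Since $R\propto N^{1/3}$, the surviving fraction is $(1-2\tau/3)^{3/2}$, with
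\begin{equation}
\tau=\int\pi R^2\bar v\,n_{\rm sh}\,dt\simeq0.04\,\Big(\frac{T_a}{\rm MeV}\Big)^{3/2}\Big(\frac{10^{25}}N\Big)^{1/3}
\end{equation}
evaluated with the final $R$ and $N$. About half of the asymmetry survives for $N=10^{26}$. Altogether, the separated charge is retained and survives for
\begin{equation}
10^{11}\lesssim R_0T_c\lesssim10^{12}\,,\qquad 10^{25}\lesssim N\lesssim10^{28}\,.
\end{equation}
Near $N\sim10^{26}$ we expect (\ref{numbers}) to give the final asymmetry within a factor of a few. These charges are in the range $|B|\gtrsim10^{25}$ in which antimatter nuggets are considered observationally viable \cite{LZ}, whereas the shells of \cite{BHZ} have $N\lesssim10^{13}$. We have not redone the astrophysical limits for our lower density and abundance.

The scenario needs two ingredients which the standard model does not supply. One is a lepton asymmetry produced after sphalerons have frozen out. Heavy neutral leptons can give values of order $10^{-4}$ \cite{SS}. The other is a first order transition at a low temperature, since the ordinary QCD transition is a crossover \cite{Aoki}. First order hadronization near $60$ MeV has been found in a scale invariant model \cite{CK}, though with a particle content different from that of our example. A complete model must also produce regions of millimeter size, and keep nuclei and neutron stars from converting to the false vacuum. We leave its construction open.

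To summarize, the $\theta$ term alone separates no net baryon number. With a lepton asymmetry, slow walls separate an amount which is fixed by the equilibrium properties of the two phases, up to a leakage bounded by (\ref{main}).

\end{document}
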